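\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of large deviation principles]{A short proof of the large deviation principles for countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takahasi's level-2 large deviation principles for Gibbs states, weighted periodic points and iterated pre-images on countable Markov shifts, under the original hypotheses and with the original rate function. Both bounds come from concatenating independent words. Because the space of probability measures is totally bounded in a suitable norm, all closed sets are treated directly, and exponential tightness is a consequence. We use no entropy-density theorem, no Shannon--McMillan--Breiman theorem, no variational principle and no earlier large deviation theorem.
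\end{abstract}

\maketitle

\section{Introduction}

Large deviation theory measures how unlikely atypical behavior is on an exponential scale. Borel probability measures $\rho_n$ on a metrizable space $\mathcal X$ obey the {\it Large Deviation Principle} (LDP) with a lower semi-continuous {\it rate function} $I\colon\mathcal X\to[0,\infty]$ when
\begin{align}
\liminf_{n\to\infty}\frac1n\log\rho_n(\mathcal G)&\geq-\inf_{\mathcal G}I\quad\text{for all open }\mathcal G\subset\mathcal X,\label{low}\\
\limsup_{n\to\infty}\frac1n\log\rho_n(\mathcal K)&\leq-\inf_{\mathcal K}I\quad\text{for all closed }\mathcal K\subset\mathcal X.\label{up}
\end{align}
Here $\log0=-\infty$ and $\inf\emptyset=\infty$. We call $I$ {\it good} if its level sets $\{I\leq\alpha\}$, $\alpha\geq0$, are compact. We call $\{\rho_n\}$ {\it exponentially tight} if each $L>0$ admits a compact set $\mathcal K$ with $\limsup\frac1n\log\rho_n(\mathcal K^c)\leq-L$.

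Takahasi \cite{Tak19} proved the level-2 LDP for Gibbs states on shifts with infinitely many symbols, a class that includes the symbolic model of the Gauss map. Our purpose is to give an elementary proof of his three theorems.

We keep his setting. Let $S$ be a countable discrete set, let $\mathbb N=\{0,1,\ldots\}$, and let $A$ be an $S\times S$ zero-one matrix in which every row and every column contains a one. The {\it countable Markov shift}
$$X=\{x\in S^{\mathbb N}\colon A_{x_ix_{i+1}}=1\text{ for all }i\in\mathbb N\}$$
carries the product topology and the left shift $\sigma$. A word is {\it admissible} if it occurs in a point of $X$. We write $E^n$ for the set of admissible words of length $n$, and $E^*=\bigcup_{n\geq1}E^n$. The length of $w$ is $|w|$, the {\it cylinder} $[w]$ is the set of points beginning with $w$, and $[W]=\bigcup_{w\in W}[w]$.

The shift is {\it finitely irreducible} if there is a finite set $\Lambda$ of words such that any $v,w\in E^*$ can be joined to form $v\lambda w\in E^*$ with $\lambda\in\Lambda$. It is {\it finitely primitive} if the words in $\Lambda$ can be taken of equal length. The empty word is allowed in $\Lambda$.

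For a measurable $\phi\colon X\to\mathbb R$ put $S_n\phi=\sum_{i=0}^{n-1}\phi\circ\sigma^i$. A {\it Gibbs state} for $\phi$ is a Borel probability measure $\mu_\phi$, not necessarily invariant, for which there are $c_0\geq1$ and $P\in\mathbb R$ with
\begin{equation}\label{Gibbs}
\bigl|\log\mu_\phi[x_0\cdots x_{n-1}]-S_n\phi(x)+Pn\bigr|\leq\log c_0\qquad(x\in X,\ n\geq1).
\end{equation}
See \cite{Bow75,MauUrb01,Sar03} for existence results. Note that \eqref{Gibbs} forces $\sup\phi<\infty$.

Let $\mathcal M$ be the Polish space of Borel probability measures on $X$ with the weak*-topology, and let $\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix}$. We study the following distributions on $\mathcal M$.

\begin{itemize}
\item[1.] (Empirical means). $\xi_n(\mathcal B)=\mu_\phi\{x\in X\colon\delta_x^n\in\mathcal B\}$.
\item[2.] (Weighted periodic points). $\eta_n$ is the normalization of
\begin{equation}\label{weighted}
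\sum_{x\in\Omega_n}e^{S_n\phi(x)}\delta_{\delta_x^n}
\end{equation}
with $\Omega_n=\{x\in X\colon\sigma^nx=x\}$.
\item[3.] (Weighted iterated pre-images). For $y\in X$, $\zeta_{y,n}$ is the normalization of \eqref{weighted} with $\Omega_n=\sigma^{-n}y$.
\end{itemize}
For $a\in S$, replacing $\Omega_n$ by $[a]\cap\Omega_n$ defines $\eta_{a,n}$ and $\zeta_{a,y,n}$. On a finitely primitive shift the normalizations are possible for all large $n$ (Proposition \ref{compare}).

Let $\mathcal M_\phi(\sigma)$ be the set of $\sigma$-invariant $\nu\in\mathcal M$ with $\int\phi\,d\nu>-\infty$, and let $h$ denote the Kolmogorov--Sinai entropy. Put
$$F(\nu)=\begin{cases}h(\nu)+\int\phi\,d\nu-P&\text{if }\nu\in\mathcal M_\phi(\sigma),\\-\infty&\text{otherwise,}\end{cases}
\qquad I(\nu)=-\inf_{\mathcal G\ni\nu}\sup_{\mathcal G}F,$$
where $\mathcal G$ runs over the open neighborhoods of $\nu$. Thus $I$ is the largest lower semi-continuous function below $-F$. In the three theorems, all from \cite{Tak19}, $\mu_\phi$ is a Gibbs state for a measurable function $\phi$.

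\begin{theorema}
If $X$ is finitely irreducible, then $I$ is a convex good rate function, $\{\xi_n\}$ obeys the LDP with rate function $I$, and $\{\xi_n\}$ is exponentially tight.
\end{theorema}

\begin{theoremb}
If $X$ is finitely primitive, the same conclusions hold for $\{\eta_n\}$, and for $\{\zeta_{y,n}\}$ with any $y\in X$.
\end{theoremb}

\begin{theoremc}
If $X$ is finitely primitive, the same conclusions hold for $\{\eta_{a,n}\}$ and $\{\zeta_{a,y,n}\}$ with any $a\in S$ and $y\in X$.
\end{theoremc}

For finite alphabets such results go back to Y.~Takahashi \cite{Tak84}, Orey and Pelikan \cite{OrePel89} and Kifer \cite{Kif90,Kif94}. The proof in \cite{Tak19}, the only one we know for Theorems A--C, has three main parts. The lower bound combines the theorems of Birkhoff and Shannon--McMillan--Breiman with a variant of the entropy-density theorem of \cite{Tak20}. The upper bound for compact sets uses the variational principle on finite subsystems. Exponential tightness, needed for other closed sets, rests on a combinatorial analysis of excursions from compact subsets of $X$.

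Later work addresses other settings. Takahasi \cite{Tak23} treats full shifts without Gibbs states by inducing. Iommi, Riquelme and Velozo \cite{IRV26} prove level-2 upper bounds for periodic points on a compactification of any mixing countable Markov shift. Iommi, Jordan and Velozo \cite{IJV26} prove level-1 results for suspension flows, and a density theorem for ergodic measures.

Our proof replaces the three parts as follows.
\begin{itemize}
\item[-] For the lower bound near $\nu$, we sample words independently from $\nu$ and concatenate them. The law of large numbers applies whether or not $\nu$ is ergodic.
\item[-] For the upper bound on a ball, we write down one Bernoulli measure. It stays close to the ball because balls are convex.
\item[-] Finitely many small balls cover $\mathcal M$. To reach all closed sets we therefore need only the compactness of the level sets of $I$. This concerns invariant measures alone, and so reduces to an estimate on a single coordinate.
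\end{itemize}
One comparison with $\xi_n$ takes care of the other four sequences.

These ideas have precedents. Comparison with independent blocks is classical for mixing processes, see Bryc and Dembo \cite{BryDem96}, and concatenation of blocks also underlies the proofs of entropy-density in \cite{EKW94,FolOre88}. The lower bound uses the change of measure familiar from Sanov's theorem. Joining words by connectors of variable length is the basis of the subadditive proof of Cuneo, Jak\v si\'c, Pillet and Shirikyan \cite{CJPS19} for finite alphabets; Daures \cite{Dau25} uses a subadditive method for countable Markov chains. Closing words into loops for the upper bound is taken from \cite{Tak19}, and the use of convexity there is in the spirit of Csisz\'ar \cite{Csi84}. Our norm metrizes the convergence on cylinders studied in \cite{IomVel21}, and total boundedness is also central in \cite{IRV26}. That exponential tightness follows from the LDP with a good rate function is due to Lynch and Sethuraman \cite{LynSet87}; we include the argument. Our contribution is the arrangement of these ideas into a proof in which the three difficult steps do not arise.

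Apart from the law of large numbers and the portmanteau and Prohorov theorems, we quote only the generator theorem \cite{Par69} in the following form. Put $H_k(\nu)=-\sum_{w\in E^k}\nu[w]\log\nu[w]$, a concave function of $\nu$. Then
\begin{equation}\label{KS}
h(\nu)=\lim_{k\to\infty}\frac{H_k(\nu)}k=\inf_{k\geq1}\frac{H_k(\nu)}k\quad\text{if $\nu$ is invariant and $H_1(\nu)<\infty$.}
\end{equation}
The tools are set up in \S2. We prove \eqref{low} in \S3, and \eqref{up} with the remaining assertions in \S4.

\section{Preliminaries}

From now on $X$ is finitely irreducible. We fix $\Lambda$, with words of equal length in the finitely primitive case, and put
$$\ell=\max_{\lambda\in\Lambda}|\lambda|,\qquad R=2\ell+1.$$
We abbreviate $p(w)=\mu_\phi[w]$ and $p(W)=\sum_{w\in W}p(w)$, with $p=1$ on the empty word. By \eqref{Gibbs}, $p$ is positive on admissible words.

\subsection{A totally bounded metric}
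Choose $b_u>0$ for $u\in E^*$ with $\sum_ub_u|u|\leq1$, and define a norm on finite signed measures on $X$ by
$$\|\nu\|=\sum_{u\in E^*}b_u\,|\nu[u]|.$$
Elements of $\mathcal M$ have norm at most $1$. A sequence in $\mathcal M$ converges in norm to $\nu\in\mathcal M$ exactly when it does so on every cylinder. Cylinders are clopen and every open set is a countable disjoint union of cylinders, so by the portmanteau theorem this is weak*-convergence. Hence the norm induces the topology of $\mathcal M$.

The map $\nu\mapsto(\nu[u])_u$ is an isometry of $\mathcal M$ into the cube $[0,1]^{E^*}$ with the weighted $\ell^1$-metric, which is compact. Therefore $\mathcal M$ is {\it totally bounded}. We write $B(\nu,\epsilon)$ for the open ball in $\mathcal M$.

\begin{lemma}\label{shadow}
Let $x,z^1,\ldots,z^N\in X$. Suppose that the initial words of length $k$ of $z^1,\ldots,z^N$ occur in $x_0\cdots x_{n-1}$ at non-overlapping positions. Then
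$$\Bigl\|\delta_x^n-\frac1N\sum_{i=1}^N\delta^k_{z^i}\Bigr\|\leq\frac{N+2(n-Nk)}n.$$
\end{lemma}

\begin{proof}
If $z$ and $z'$ share their first $k$ symbols, then $k\delta_z^k[u]$ and $k\delta_{z'}^k[u]$ differ by at most $|u|$, and so $\|k\delta_z^k-k\delta_{z'}^k\|\leq1$. Applying this to each of the $N$ occurrences, and bounding the other $n-Nk$ point masses by $1$ each, gives
$$\Bigl\|n\delta_x^n-k\sum_i\delta^k_{z^i}\Bigr\|\leq N+(n-Nk).$$
Changing the coefficient $k$ to $n/N$ adds at most $n-Nk$.
\end{proof}

\subsection{Concatenation of words}
Applying \eqref{Gibbs} to $x\in[vw]$ and to $\sigma^{|v|}x$ gives
\begin{equation}\label{super}
p(vw)\geq c_0^{-3}p(v)p(w)\quad\text{whenever }vw\in E^*.
\end{equation}
Put $c=c_0^{-6}\min_{\lambda\in\Lambda}p(\lambda)/(2\#\Lambda)$.

\begin{lemma}\label{glue}
Let $N\geq2$ and $G\subset E^{k_1}\times\cdots\times E^{k_N}$. There are $\lambda_1,\ldots,\lambda_{N-1}\in\Lambda$ and a finite set $G'\subset G$ such that $w_1\lambda_1w_2\cdots\lambda_{N-1}w_N$ is admissible for all $(w_1,\ldots,w_N)\in G'$, and
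$$\sum_{G'}p(w_1\lambda_1w_2\cdots\lambda_{N-1}w_N)\geq c^N\sum_Gp(w_1)\cdots p(w_N).$$
\end{lemma}

\begin{proof}
The last sum is finite, so a finite subset of $G$ carries at least half of it. For each tuple in this subset choose $\lambda_i\in\Lambda$ with $w_i\lambda_iw_{i+1}\in E^*$ for $1\leq i<N$. The whole concatenation is then admissible. One of the $(\#\Lambda)^{N-1}$ possible choices is shared by a set $G'$ that carries at least the fraction $\frac12(\#\Lambda)^{-(N-1)}$ of the sum. Now apply \eqref{super} $2(N-1)$ times to each concatenation.
\end{proof}

\begin{lemma}\label{close}
Let $a,b\in S$, $\nu\in\mathcal M$, $\epsilon>0$ and $n\geq1$. There are an integer $r$ with $n<r\leq n+R$ and a finite set $V\subset E^r$ such that:
\begin{itemize}
\item[(a)] every $v\in V$ begins with $a$ and satisfies $vb\in E^*$;
\item[(b)] $\delta_x^r\in B(\nu,\epsilon+3R/n)$ for every $x\in[V]$;
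\item[(c)] $p(V)\geq c^3p(a)p(b)\,\xi_n(B(\nu,\epsilon))$.
\end{itemize}
If $X$ is finitely primitive, then $r=n+R$.
\end{lemma}

\begin{proof}
Let $W$ be the set of $w\in E^n$ such that $\delta_z^n\in B(\nu,\epsilon)$ for some $z\in[w]$. Then $p(W)\geq\xi_n(B(\nu,\epsilon))$. Apply Lemma \ref{glue} to $\{a\}\times W\times\{b\}$, and let $V$ consist of the words $a\lambda_1w\lambda_2$ with $(a,w,b)\in G'$. Their common length is $r=n+1+|\lambda_1|+|\lambda_2|$. Item (a) is clear, and (c) holds because $p(v)\geq p(vb)$. Item (b) follows from Lemma \ref{shadow} with $N=1$, since $1+2(r-n)\leq3R$.
\end{proof}

\subsection{Free energy and relative entropy}
For $\nu\in\mathcal M$ define
$$D_k(\nu)=\sum_{w\in E^k}\nu[w]\log\frac{\nu[w]}{p(w)}.$$
The elementary inequality
\begin{equation}\label{elem}
t\log(t/s)\geq t-s\qquad(t\geq0,\ s>0)
\end{equation}
shows that the negative terms add up to at least $-1$, and that $D_k(\nu)\in[0,\infty]$.

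\begin{lemma}\label{relent}
Let $\nu\in\mathcal M_\phi(\sigma)$. Then $H_1(\nu)<\infty$,
$$D_k(\nu)\leq-kF(\nu)+\log c_0\quad(k\geq1),\qquad\lim_{k\to\infty}\frac{D_k(\nu)}k=-F(\nu).$$
Moreover, $F$ is concave on $\mathcal M$ and takes values in $[-\infty,0]$.
\end{lemma}

\begin{proof}
Integrating \eqref{Gibbs} with respect to $\nu$ gives
$$\Bigl|\sum_{w\in E^k}\nu[w]\log p(w)-k\Bigl(\int\phi\,d\nu-P\Bigr)\Bigr|\leq\log c_0.$$
By \eqref{elem}, $H_k(\nu)\leq-\sum_{w\in E^k}\nu[w]\log p(w)<\infty$. Hence
$$\Bigl|D_k(\nu)+H_k(\nu)+k\Bigl(\int\phi\,d\nu-P\Bigr)\Bigr|\leq\log c_0,$$
and \eqref{KS} yields both formulas. The limit formula gives $F\leq0$. Finally, $\mathcal M_\phi(\sigma)$ is convex, and $h$ is concave on it by \eqref{KS}.
\end{proof}

\subsection{Comparison of distributions}

\begin{prop}\label{compare}
Let $X$ be finitely primitive and let $\rho_n$ be one of $\eta_n$, $\eta_{a,n}$, $\zeta_{y,n}$, $\zeta_{a,y,n}$. Then $\rho_n$ is well defined for $n>R$, and there is $C>0$ such that for all $\nu\in\mathcal M$, $\epsilon>0$ and $n>R$,
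\begin{align}
\rho_n(B(\nu,\epsilon))&\leq C\,\xi_n(B(\nu,\epsilon+1/n)),\label{comp1}\\
\xi_n(B(\nu,\epsilon))&\leq C\,\rho_{n+R}(B(\nu,\epsilon+3R/n)).\label{comp2}
\end{align}
\end{prop}

\begin{proof}
Let $\Omega_n$ be the set of points that defines $\rho_n$, and let $\tilde\rho_n$ be $e^{-Pn}$ times the measure \eqref{weighted}. A cylinder of length $n$ contains at most one point of $\Omega_n$. So \eqref{Gibbs} and Lemma \ref{shadow} with $N=1$, $k=n$ give
$$\tilde\rho_n(B(\nu,\epsilon))\leq c_0\,\xi_n(B(\nu,\epsilon+1/n)).$$
Next apply Lemma \ref{close}, with $b=a$ for periodic points and $b=y_0$ for pre-images. If $a$ is not prescribed, fix it arbitrarily. For each $v\in V$ the point $vvv\cdots$, respectively $vy$, belongs to $[v]\cap\Omega_{n+R}$. Therefore
$$\tilde\rho_{n+R}(B(\nu,\epsilon+3R/n))\geq c_0^{-1}p(V)\geq c_1\,\xi_n(B(\nu,\epsilon)),$$
where $c_1=c_0^{-1}c^3p(a)p(b)$. Both estimates hold for all $n\geq1$. For $\epsilon=3$ all these balls equal $\mathcal M$, so $c_1\leq\tilde\rho_n(\mathcal M)\leq c_0$ for $n>R$. Take $C=c_0/c_1$.
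\end{proof}

In the rest of the paper, $\rho_n$ stands for $\xi_n$ or, when $X$ is finitely primitive, for any one of the five sequences.

\section{Large deviations lower bound}

\subsection{Key lower bound}

\begin{prop}\label{keylow}
Let $\nu\in\mathcal M$ be invariant, $\epsilon>0$ and $k>2R/\epsilon$. If $D_k(\nu)<\infty$, then
$$\liminf_{n\to\infty}\frac1n\log\xi_n(B(\nu,\epsilon))\geq\frac{\log c-1-D_k(\nu)}{k+\ell}.$$
\end{prop}

\begin{proof}
Let $z^1,z^2,\ldots$ be independent random points of $X$ with law $\nu$, and let $w_i$ be the initial word of length $k$ of $z^i$. By invariance, $\delta^k_{z^i}[u]$ has mean $\nu[u]$ for each $u\in E^*$. The variable $\log(\nu[w_i]/p(w_i))$ is integrable with mean $D_k(\nu)$. Apply the law of large numbers to these countably many variables, and dominated convergence to the series defining the norm. For all large $N$, with probability at least $1/2$ we have both
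\begin{equation}\label{typical}
\Bigl\|\frac1N\sum_{i=1}^N\delta^k_{z^i}-\nu\Bigr\|<\frac\epsilon2,\qquad\prod_{i=1}^Np(w_i)\geq e^{-N(D_k(\nu)+1)}\prod_{i=1}^N\nu[w_i].
\end{equation}

Let $n$ be large and $N=\lfloor n/(k+\ell)\rfloor$. Let $G$ be the set of tuples $(w_1,\ldots,w_N)$ arising from outcomes that satisfy \eqref{typical}. Then $\sum_G\prod_i\nu[w_i]\geq1/2$. By the second inequality in \eqref{typical} and Lemma \ref{glue}, the concatenations of suitable tuples from $G$ define pairwise disjoint cylinders of a common length at most $n$, with total $\mu_\phi$-measure at least
$$\tfrac12\,c^Ne^{-N(D_k(\nu)+1)}.$$
If $x$ lies in one of these cylinders, Lemma \ref{shadow} and the first inequality in \eqref{typical} give
$$\|\delta_x^n-\nu\|<\frac\epsilon2+\frac{N+2(n-Nk)}n.$$
The last fraction tends to $R/(k+\ell)<\epsilon/2$ as $n\to\infty$. So for large $n$ the total measure above is a lower bound for $\xi_n(B(\nu,\epsilon))$. Since $N/n\to1/(k+\ell)$, the claim follows.
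\end{proof}

\subsection{End of proof of the lower bound}
Let $\mathcal G$ be open and $\nu\in\mathcal G\cap\mathcal M_\phi(\sigma)$. Choose $\epsilon>0$ with $B(\nu,2\epsilon)\subset\mathcal G$. We use \eqref{comp2} if $\rho_n\neq\xi_n$, and then Proposition \ref{keylow} and Lemma \ref{relent} with $k\to\infty$:
$$\liminf_{n\to\infty}\frac1n\log\rho_n(\mathcal G)\geq\liminf_{n\to\infty}\frac1n\log\xi_n(B(\nu,\epsilon))\geq F(\nu).$$
The left-hand side is therefore at least $\sup_{\mathcal G}F$. By the definition of $I$, we have $\sup_{\mathcal G}F\geq-I$ on $\mathcal G$. This proves \eqref{low}.\qed

\section{Large deviations upper bound}

\subsection{The rate function}

\begin{lemma}\label{good}
The function $I$ is a convex good rate function.
\end{lemma}

\begin{proof}
By Lemma \ref{relent}, $-F$ is non-negative and convex. Both properties pass to its lower semi-continuous regularization $I$.

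Let $\alpha\geq0$. The closed set $\{I\leq\alpha\}$ lies in the closure of $\mathcal F=\{F\geq-\alpha-1\}$. By Prohorov's theorem it suffices to show that $\mathcal F$ is tight. Every $\nu\in\mathcal F$ is invariant, and $D_1(\nu)\leq\beta:=\alpha+1+\log c_0$ by Lemma \ref{relent}. Let $t>1$. Since the negative terms of $D_1(\nu)$ add up to at least $-1$, the symbols $a$ with $\nu[a]>tp(a)$ have total $\nu$-mass at most $(\beta+1)/\log t$. Hence
$$\nu[T]\leq t\,p(T)+\frac{\beta+1}{\log t}\qquad(T\subset S,\ \nu\in\mathcal F).$$
Taking first $t$ large and then $T$ the complement of a large finite set makes the right-hand side arbitrarily small. So for $\gamma>0$ there are finite sets $S_i\subset S$, $i\in\mathbb N$, with $\nu[S\setminus S_i]\leq2^{-i-1}\gamma$ for all $\nu\in\mathcal F$. By invariance, each $\nu\in\mathcal F$ gives mass at least $1-\gamma$ to the compact set $X\cap\prod_iS_i$.
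\end{proof}

\subsection{Key upper bound}

\begin{prop}\label{keyup}
There is $C'>0$ such that for all $\nu\in\mathcal M$, $\epsilon>0$ and $n\geq1$,
$$\xi_n(B(\nu,\epsilon))\leq C'\exp\Bigl(n\sup_{B(\nu,\epsilon+3R/n)}F\Bigr).$$
\end{prop}

\begin{proof}
We may assume $\xi_n(B(\nu,\epsilon))>0$. Fix $a\in S$ once and for all, and take $r$ and $V\neq\emptyset$ from Lemma \ref{close} with $b=a$. By (a) of that lemma, the words in $V$ can be concatenated freely. Let $\widehat\mu\in\mathcal M$ be the law of $v_1v_2\cdots$, where the $v_i\in V$ are independent with distribution $q(v)=p(v)/p(V)$. Since $\widehat\mu$ is $\sigma^r$-invariant, the measure
$$\mu=\frac1r\sum_{i=0}^{r-1}\widehat\mu\circ\sigma^{-i}=\int\delta_x^r\,d\widehat\mu(x)$$
is $\sigma$-invariant. By Lemma \ref{close}(b),
$$\|\mu-\nu\|\leq\int\|\delta_x^r-\nu\|\,d\widehat\mu(x)<\epsilon+3R/n.$$

We estimate $F(\mu)$. By \eqref{Gibbs},
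$$r\Bigl(\int\phi\,d\mu-P\Bigr)=\int S_r\phi\,d\widehat\mu-rP\geq\sum_{v\in V}q(v)\log p(v)-\log c_0.$$
In particular $\mu\in\mathcal M_\phi(\sigma)$. For $0\leq i<r$ and $j\geq2$, the first $jr$ symbols of $\sigma^i(v_1v_2\cdots)$ determine $v_2,\ldots,v_j$. By concavity,
$$H_{jr}(\mu)\geq\frac1r\sum_{i=0}^{r-1}H_{jr}(\widehat\mu\circ\sigma^{-i})\geq-(j-1)\sum_{v\in V}q(v)\log q(v).$$
So $rh(\mu)\geq-\sum_vq(v)\log q(v)$ by \eqref{KS}. Adding the two estimates gives
$$rF(\mu)\geq\log p(V)-\log c_0.$$
Since $F(\mu)\leq0$ and $r>n$, we get $p(V)\leq c_0e^{nF(\mu)}$. By Lemma \ref{close}(c), the proposition holds with $C'=c_0c^{-3}p(a)^{-2}$.
\end{proof}

\subsection{End of proof of the upper bound}
Let $\mathcal K\subset\mathcal M$ be closed and non-empty, and let $\alpha<\inf_{\mathcal K}I$ be a real number. The set $\{I\leq\alpha\}$ is compact by Lemma \ref{good}, and is disjoint from $\mathcal K$. Hence there is $\epsilon>0$ such that
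$$F\leq-I<-\alpha\quad\text{on }B(\nu,2\epsilon)\text{ for every }\nu\in\mathcal K.$$
By total boundedness, $\mathcal K$ is covered by finitely many balls $B(\nu,\epsilon)$ with $\nu\in\mathcal K$. Apply Proposition \ref{keyup} to each of them, after \eqref{comp1} if $\rho_n\neq\xi_n$. As soon as $(3R+1)/n\leq\epsilon$, each ball has $\rho_n$-measure at most a constant times $e^{-\alpha n}$. Therefore
$$\limsup_{n\to\infty}\frac1n\log\rho_n(\mathcal K)\leq-\alpha.$$
Letting $\alpha$ increase to $\inf_{\mathcal K}I$ proves \eqref{up}.\qed

\subsection{Exponential tightness}
This follows from \eqref{up} and Lemma \ref{good} by the general argument of \cite{LynSet87}. Choose a complete metric compatible with the topology of $\mathcal M$, and let $L\geq1$. For each $j\geq1$, cover the compact set $\{I\leq jL+1\}$ by finitely many open balls of radius $1/j$ in this metric, and call their union $\mathcal U_j$. By \eqref{up},
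$$\rho_n(\mathcal U_j^c)\leq e^{-njL}$$
for all but finitely many $n$. Since $\mathcal M$ is a countable union of such balls, we can add finitely many of them to $\mathcal U_j$ so that this holds for every $n>R$. The closure $\mathcal K$ of $\bigcap_j\mathcal U_j$ is complete and totally bounded in the chosen metric, hence compact. Moreover,
$$\rho_n(\mathcal K^c)\leq\sum_{j\geq1}e^{-njL}\leq2e^{-nL}\qquad(n>R).$$
This finishes the proofs of Theorems A, B and C.\qed

\medskip

We close with a by-product. As in the classical case of finite alphabets, the rate function is the specific relative entropy:
\begin{equation}\label{specific}
I(\nu)=\lim_{k\to\infty}\frac{D_k(\nu)}k\quad\text{for every invariant }\nu\in\mathcal M.
\end{equation}
Indeed, $D_k$ is lower semi-continuous, being the sum of the non-negative continuous functions $\nu\mapsto\nu[w]\log(\nu[w]/p(w))-\nu[w]+p(w)$. So the inequality $D_k\leq-kF+\log c_0$ of Lemma \ref{relent} improves to $D_k\leq kI+\log c_0$, which gives $\limsup_kD_k(\nu)/k\leq I(\nu)$. Conversely, Proposition \ref{keylow} and \eqref{up} show that the infimum of $I$ over the closure of $B(\nu,\epsilon)$ is at most $\liminf_kD_k(\nu)/k$. Letting $\epsilon\to0$ proves \eqref{specific}.

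By Lemma \ref{relent}, it follows that $I=-F$ on $\mathcal M_\phi(\sigma)$; see \cite{IRV26} for a related identity under different hypotheses. Thus the failure of upper semi-continuity of the entropy, discussed at the end of \cite{Tak19}, does not affect $F$ at these measures.

\end{document}
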